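\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A single parametrix series for first hitting times]{A single parametrix series for the first hitting time and the killed law of an elliptic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frikha, Kohatsu-Higa and Li on the joint law of a one-dimensional elliptic diffusion stopped at a level and of its hitting time. The drift is bounded and measurable and the diffusion coefficient is H\"older continuous. We recover their series expansions, boundary values and Gaussian bounds, including the bounds on the derivatives in the starting point. The killed density is first divided by the distance to the barrier. The two expansions then become the interior values and the boundary values of one series, which converges by an elementary inequality and is identified by It\^o's formula. For smoother coefficients, the forward expansion follows by an integration by parts.
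\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a weak solution of the one-dimensional stochastic differential equation
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s ,
\end{equation}
and let $\tau$ be the first time at which it reaches a level $L>x$. The law of $(\tau\wedge T,X_{\tau\wedge T})$ has two parts: the law of $\tau$ on $(0,T]$ and the law of $X_T$ on $\{\tau>T\}$. Suppose that $b$ is bounded and measurable, and that $a=\sigma^2$ is bounded, uniformly elliptic and H\"older continuous. Frikha, Kohatsu-Higa and Li \cite[Theorems 4.2, 4.3 and 4.5]{FKL} proved that the two parts have densities $p^K$ and $p^D$, given by explicit \emph{backward} parametrix series, and that these densities and their derivatives in $x$ obey Gaussian bounds up to the barrier. For smoother coefficients they also obtained a \emph{forward} expansion \cite[Theorem 3.2]{FKL}. Our purpose is to prove these results by a shorter route.

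For regular coefficients, first passage densities were studied by Pauwels \cite{Pau} and by Downes and Borovkov \cite{DB}. The recent integral representation of Detemple, Kitapbayev and Shabalin \cite{DKS} assumes a smooth transition density. The parametrix method is presented in Friedman \cite{Fri}, and its forward and backward probabilistic forms in Bally and Kohatsu-Higa \cite{BK}. For irregular coefficients, the closest works are \cite{FKL} and the later articles of Frikha and Li \cite{FL20,FL21}. The first of these treats equations involving the local time or the running maximum, with one parametrix kernel for each part of the law. We have not been able to consult the text of the second, and all theorem numbers below refer to \cite{FKL}.

The proof in \cite{FKL} expands the semigroup of the stopped space-time process. The hitting time brings its own kernel, whose singularity in time is not integrable. That kernel is carried through two regularizations, and its series is summed by a separate induction with an auxiliary exponent. The drift is first taken continuous. This restriction is then removed using a stability theorem for martingale problems and a continuity theorem for first passage functionals.

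We do not expand the law of $\tau$ separately. Let $z$ denote the distance to the barrier. We construct one function $k$, continuous up to $z=0$, such that
\begin{equation}\label{idea}
p^D_t(x,z)=\frac{2z}{a(z)}\,k_t(x,z),\qquad p^K_t(x)=k_t(x,0).
\end{equation}
These identities hold term by term for the backward series. A single estimate, which rests on the inequality \eqref{key}, therefore gives the convergence of both series and all four Gaussian bounds. It\^o's formula identifies $p^D$, and It\^o's formula for $e^{-X/\varepsilon}$ then identifies $p^K$. Measurable drifts are covered directly, and neither the Markov property nor weak uniqueness is used. No result of \cite{FKL} or of the theory of parabolic equations is assumed.

The ingredients have precedents. That a hitting density is the boundary derivative of a killed density is classical for linear diffusions; see It\^o and McKean \cite{IM} and \cite[Section 1.2(iv)]{SVY}. We prove the case that we need. The idea that the vanishing of the killed proxy at the barrier offsets the singularity in time is taken from \cite{FKL}. Boundary weights and three-point inequalities like \eqref{key} are standard in the study of Dirichlet heat kernels under lower-order perturbations \cite{KS,Ria,CKP}. The identification of $p^D$ follows the method of Bass and Perkins \cite{BP}, which is also used in \cite{FL20}. Our contribution is to make the normalization \eqref{idea} \emph{before} iterating, so that only one series is left, and to deduce the forward expansion from that series.

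The paper is organized as follows. Section 2 introduces the notation and the normalized proxy. The main theorem is proved in Section 3, and the forward expansion in Section 4. The appendix contains an elementary Gaussian estimate. We do not revisit the further regularity statements of \cite[Theorem 3.3]{FKL} or the Monte Carlo formulas, which are derived there from the expansions.

\section{Preliminaries}

\subsection{Notations}
We replace $X$, $W$, $\sigma$, $b$ by $L-X$, $-W$, $\sigma(L-\cdot)$, $-b(L-\cdot)$. This preserves the equation, the assumptions and the form of the expansions. From now on, every space variable is a distance to the barrier, and
\[
X_0=x>0,\qquad \tau=\inf\{t\ge0:X_t=0\},\qquad \mu_t(dz)=\P(X_t\in dz,\ \tau>t).
\]
A process started at or beyond the barrier is stopped at time $0$, so there is nothing to prove about its law.

We write $g(v,w)=(2\pi v)^{-1/2}e^{-w^2/(2v)}$ and $\cL=\frac12a\,\partial^2+b\,\partial$. Throughout, $0<\underline a\le a\le\overline a$, with $\overline a\geq 1$, and $c=8\overline a$. The horizon $T>0$ is arbitrary. The letter $C$ denotes constants that depend only on $T$ and on the constants in the assumptions.

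A \emph{kernel} is a Borel function $A_t(x,z)$ on $Q=(0,\infty)\times[0,\infty)^2$. We set
\[
(A*B)_t(x,z)=\int_0^t\!\int_0^\infty A_s(x,y)B_{t-s}(y,z)\,dy\,ds ,
\]
and use the same notation when $B$ does not depend on $z$. The $n$-fold convolution is $A^{*n}$, and a factor $A^{*0}$ is omitted. We shall use the two standard facts
\begin{equation}\label{beta}
\int_0^\infty g(cs,x-y)\,g(c(t-s),y-z)\,dy\le g(ct,x-z),\qquad
\int_0^t\frac{s^{\alpha-1}}{\Gamma(\alpha)}\frac{(t-s)^{\beta-1}}{\Gamma(\beta)}\,ds=\frac{t^{\alpha+\beta-1}}{\Gamma(\alpha+\beta)},
\end{equation}
where $\alpha,\beta>0$.

\subsection{It\^o's formula and the proxy kernels}
Let $\varphi(s,y)$ be smooth, with $\varphi$, $\partial_s\varphi$, $\partial_y\varphi$ and $\partial_y^2\varphi$ bounded on $[0,t]\times[0,\infty)$. For bounded measurable $b$ and $\sigma$, It\^o's formula gives
\begin{equation}\label{ito}
\E[\varphi(t\wedge\tau,X_{t\wedge\tau})]=\varphi(0,x)+\int_0^t\!\int(\partial_s+\cL_y)\varphi(s,y)\,\mu_s(dy)\,ds .
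\end{equation}

Brownian motion with variance $a(y)$ has the killed density and the hitting density
\[
\bar q^y_t(x,z)=g(a(y)t,x-z)-g(a(y)t,x+z),\qquad f^y_t(x)=\frac xt\,g(a(y)t,x)=-a(y)\,\partial_xg(a(y)t,x).
\]
We regard $f^y_t$ as an odd function on $\R$ and take its mean over $[x-z,x+z]$:
\begin{equation}\label{mean}
\bar k^y_t(x,z)=\frac12\int_{-1}^1f^y_t(x+\theta z)\,d\theta .
\end{equation}
This function contains both densities. Indeed, directly from the definition,
\begin{equation}\label{proxy}
\bar q^y_t(x,z)=\frac{2z}{a(y)}\,\bar k^y_t(x,z),\qquad \bar k^y_t(x,0)=f^y_t(x),\qquad \bar k^y_t(0,z)=0,\qquad \partial_t\bar k^y=\tfrac12a(y)\,\partial_x^2\bar k^y .
\end{equation}
Its size is measured by
\[
G_t(x,z)=\frac{g(ct,x-z)}{z+\sqrt t}.
\]

\begin{lem}\label{gauss}
For $j=0,1,2$, $y\ge0$ and $(t,x,z)\in Q$,
\[
\Big(2+\frac{|x-z|}{\sqrt t}\Big)^2\,|\partial_x^j\bar k^y_t(x,z)|\le C\,t^{-j/2}\,G_t(x,z).
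\]
\end{lem}

The short proof is in the appendix.

\section{Backward parametrix expansion}

We keep the names given to the assumptions in \cite{FKL}. The following one is in force in this section.

\subsection*{Assumption (H2)}
\begin{itemize}
\item[(i)] $0<\underline a\le a\le\overline a$.
\item[(ii)] $b$ is bounded and measurable, and $a$ is $\eta$-H\"older continuous for some $\eta\in(0,1]$.
\end{itemize}

\subsection{One series for the two expansions}
Put $q_t(x,z)=\bar q^z_t(x,z)$ and
\begin{align*}
\hat S_t(x,z)&=(\cL_x-\partial_t)q_t(x,z)=\tfrac12\big(a(x)-a(z)\big)\partial_x^2q_t(x,z)+b(x)\partial_xq_t(x,z),\\
\hat K_t(x)&=(\cL_x-\partial_t)f^0_t(x)=\tfrac12\big(a(x)-a(0)\big)\partial_x^2f^0_t(x)+b(x)\partial_xf^0_t(x).
\end{align*}
The terms of the two backward series of \cite[Section 4.2]{FKL} are
\begin{equation}\label{terms}
p^{D,n}=q*\hat S^{*n},\qquad p^{K,0}=f^0,\qquad p^{K,n+1}=p^{D,n}*\hat K\qquad(n\ge0).
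\end{equation}

Let $\rho(z)=2z/a(z)$, and let $A\rho$ denote the kernel $A_t(x,z)\rho(z)$. Note that
\begin{equation}\label{Grho}
G_t(x,z)\rho(z)\le C\,g(ct,x-z),\qquad G_t(x,z)\le t^{-1/2}g(ct,x-z)\le C/t .
\end{equation}
We define
\[
k^{(0)}_t(x,z)=\bar k^z_t(x,z),\qquad H=(\cL_x-\partial_t)k^{(0)},\qquad k^{(n+1)}=(k^{(n)}\rho)*H .
\]
Proposition \ref{series} below shows that these iterated integrals converge absolutely on all of $Q$, including $z=0$. By \eqref{proxy} we have $q=k^{(0)}\rho$ and $f^0_t(x)=k^{(0)}_t(x,0)$, hence $\hat S=H\rho$ and $\hat K_t(x)=H_t(x,0)$. By induction on $n$,
\begin{equation}\label{both}
p^{D,n}_t(x,z)=k^{(n)}_t(x,z)\,\rho(z),\qquad p^{K,n}_t(x)=k^{(n)}_t(x,0).
\end{equation}
It is therefore enough to study $\sum_nk^{(n)}$.

\begin{lem}\label{step}
For $0<s<t\le T$ and $x,z\ge0$,
\begin{gather}
\Big(2+\frac{|x-z|}{\sqrt t}\Big)|H_t(x,z)|\le C\,t^{\eta/2-1}G_t(x,z),\label{H}\\
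\int_0^\infty G_s(x,y)\,\rho(y)\,|H_{t-s}(y,z)|\,dy\le C\,(t-s)^{\eta/2-1}G_t(x,z).\label{GH}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{proxy}, $H=\frac12(a(x)-a(z))\partial_x^2k^{(0)}+b(x)\partial_xk^{(0)}$. Since $|a(x)-a(z)|\le Ct^{\eta/2}(2+|x-z|/\sqrt t)$ and $t^{-1/2}\le Ct^{\eta/2-1}$, Lemma \ref{gauss} gives \eqref{H}.

Using first $\sqrt t\le\sqrt s+\sqrt{t-s}$ and then $y\le z+|y-z|$, we get
\begin{equation}\label{key}
\frac{y}{y+\sqrt s}\cdot\frac{z+\sqrt t}{z+\sqrt{t-s}}
\le\frac{y}{y+\sqrt s}\Big(1+\frac{\sqrt s}{z+\sqrt{t-s}}\Big)
\le1+\frac{y}{z+\sqrt{t-s}}
\le2+\frac{|y-z|}{\sqrt{t-s}} .
\end{equation}
The right-hand side is the factor that \eqref{H} absorbs. As $\rho(y)\le 2y/\underline a$, the integrand in \eqref{GH} is at most
\[
C\,(t-s)^{\eta/2-1}\,\frac{g(cs,x-y)\,g(c(t-s),y-z)}{z+\sqrt t},
\]
and we conclude by \eqref{beta}.
\end{proof}

\begin{prop}\label{series}
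The kernels $k^{(n)}$ and $\partial_xk^{(n)}$ are well defined and continuous on $Q$, and $k^{(n)}_t(0,z)=0$. For $j=0,1$, $n\geq0$ and $t\le T$,
\begin{equation}\label{kn}
|\partial_x^jk^{(n)}_t(x,z)|\le C^{n+1}\,\frac{t^{(n\eta-j)/2}}{\Gamma\big(1+(n\eta-j)/2\big)}\,G_t(x,z).
\end{equation}
\end{prop}

\begin{proof}
Set $A^{0,j}=\partial_x^jk^{(0)}$ and $A^{n+1,j}=(A^{n,j}\rho)*H$, so that $A^{n,0}=k^{(n)}$. By Lemma \ref{gauss}, $A^{0,j}$ satisfies the bound in \eqref{kn}. By \eqref{GH} and the Beta integral in \eqref{beta}, the bound passes from $A^{n,j}$ to $A^{n+1,j}$. The same induction applies with every factor replaced by its absolute value, so all the multiple integrals converge absolutely.

Continuity also follows by induction, from
\[
A^{n+1,j}_t(x,z)=t\int_0^1\!\int_0^\infty A^{n,j}_{\theta t}(x,y)\,\rho(y)\,H_{(1-\theta)t}(y,z)\,dy\,d\theta .
\]
The integrand is continuous in $(t,x,z)$, because $b$ is evaluated only at $y$. Let $(t,x,z)$ range over a compact subset of $Q$. For fixed $\theta$ the integrand has a Gaussian majorant in $y$, and by \eqref{GH} the inner integral is $O(\theta^{-1/2}(1-\theta)^{\eta/2-1})$. Dominated convergence thus applies to each integral in turn.

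Finally, $A^{n,0}_t(x,z)=\int_0^xA^{n,1}_t(x',z)\,dx'$. This holds for $n=0$ by \eqref{proxy}, and then for all $n$ by Fubini's theorem. Hence $A^{n,1}=\partial_xk^{(n)}$ and $k^{(n)}_t(0,z)=0$.
\end{proof}

\subsection{The transition density and its Gaussian bounds}
We can now prove the main theorem. Together with Corollary \ref{survival}, it contains Theorems 4.2 and 4.5 of \cite{FKL}, including the extension to measurable drifts given in their Theorem 4.3.

\begin{theorem}\label{main}
Assume \textbf{(H2)} and let $T>0$.
\begin{itemize}
\item[(i)] The series $p^D=\sum_{n\ge0}p^{D,n}$ and $p^K=\sum_{n\ge0}p^{K,n}$, and the series of their $x$-derivatives, converge absolutely and uniformly on $[t_0,T]\times[0,\infty)^2$ for every $t_0\in(0,T]$. The functions $p^D$, $p^K$, $\partial_xp^D$ and $\partial_xp^K$ are continuous on $Q$, and
\[
p^D_t(0,z)=p^D_t(x,0)=p^K_t(0)=0 .
\]
\item[(ii)] For $j=0,1$, $0<t\le T$ and $x,z\ge0$,
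\[
|\partial_x^jp^D_t(x,z)|\le C\,t^{-j/2}g(ct,x-z),\qquad|\partial_x^jp^K_t(x)|\le C\,t^{-(j+1)/2}g(ct,x).
\]
\item[(iii)] For every weak solution of \eqref{sde} started at $x>0$, we have $\mu_t(dz)=p^D_t(x,z)\,dz$ for all $t>0$, and $\P(\tau\in dt)=p^K_t(x)\,dt$ on $(0,\infty)$. Consequently, for $u\ge0$ and every bounded Borel function $h$,
\begin{equation}\label{law}
\E[h(u+\tau\wedge T,X_{\tau\wedge T})]=\int_0^Th(u+t,0)\,p^K_t(x)\,dt+\int_0^\infty h(u+T,z)\,p^D_T(x,z)\,dz .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: Convergence and bounds.} The Gamma factor makes \eqref{kn} summable in $n$. Hence $k=\sum_nk^{(n)}$ and $\partial_xk$ are continuous on $Q$, $k_t(0,z)=0$, and
\begin{equation}\label{k}
|\partial_x^jk_t(x,z)|\le\sum_{n\ge0}|\partial_x^jk^{(n)}_t(x,z)|\le C\,t^{-j/2}G_t(x,z)\qquad(j=0,1,\ t\le T).
\end{equation}
By \eqref{both} and \eqref{Grho}, assertions (i) and (ii) follow on multiplying by $\rho(z)$ or on setting $z=0$. We also obtain \eqref{idea} and, summing \eqref{terms}, the equation $p^D=q+p^D*\hat S$.

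\medskip
\emph{Step 2: The killed process.} Let $h$ be continuous with compact support in $(0,\infty)$. For a kernel $A$, write $A_th(y)=\int_0^\infty A_t(y,z)h(z)\,dz$. By \eqref{H} and \eqref{Grho},
\begin{equation}\label{Sh}
|\hat S_th|_\infty\le C\,t^{\eta/2-1}|h|_\infty\qquad(t\le T).
\end{equation}
Let $0<t<t+\varepsilon\le T$. Apply \eqref{ito} to $\varphi(s,y)=q_{t+\varepsilon-s}(y,z)$, which vanishes at $y=0$, and integrate against $h(z)\,dz$. This gives
\[
\mu_t(q_\varepsilon h)=q_{t+\varepsilon}h(x)+\int_0^t\mu_s(\hat S_{t+\varepsilon-s}h)\,ds .
\]
Now let $\varepsilon\downarrow0$. For $y>0$ and $z=y+\sqrt\varepsilon\,w\ge0$, the quantity
\[
\sqrt\varepsilon\,q_\varepsilon(y,z)=g(a(z),w)-g(a(z),w+2y/\sqrt\varepsilon)
\]
lies between $0$ and $Cg(\overline a,w)$, and tends to $g(a(y),w)$. So $q_\varepsilon h\to h$ boundedly and pointwise on $(0,\infty)$. On the right-hand side, $q_rh(y)$ and $\hat S_rh(y)$ are continuous in $r>0$, and \eqref{Sh} supplies the majorant $C(t-s)^{\eta/2-1}|h|_\infty$. Therefore
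\[
\mu_t(h)=q_th(x)+\int_0^t\mu_s(\hat S_{t-s}h)\,ds .
\]
By Step 1, the measures $p^D_t(x,z)\,dz$ solve the same equation. The differences $\nu_t=\mu_t-p^D_t(x,z)\,dz$ thus satisfy $\nu_t(h)=\int_0^t\nu_s(\hat S_{t-s}h)\,ds$. For $\lambda>0$, let $M=\sup_{0<t<T}e^{-\lambda t}\|\nu_t\|_{TV}$, which is finite by (ii). Using \eqref{Sh} and taking the supremum over $|h|_\infty\le1$, we find
\[
M\le CM\int_0^\infty e^{-\lambda r}r^{\eta/2-1}\,dr=CM\,\Gamma(\eta/2)\,\lambda^{-\eta/2}.
\]
For large $\lambda$ this forces $M=0$. Since $T$ is arbitrary, $\mu_t(dz)=p^D_t(x,z)\,dz=k_t(x,z)\rho(z)\,dz$ for all $t>0$.

\medskip
\emph{Step 3: The hitting time.} Apply \eqref{ito} to $\varphi(s,y)=e^{-y/\varepsilon}$, insert the density just found, and substitute $y=\varepsilon w$:
\[
\E\big[e^{-X_{t\wedge\tau}/\varepsilon}\big]-e^{-x/\varepsilon}
=\int_0^t\!\int_0^\infty k_s(x,\varepsilon w)\Big(1-\frac{2\varepsilon\,b(\varepsilon w)}{a(\varepsilon w)}\Big)\,we^{-w}\,dw\,ds .
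\]
As $\varepsilon\downarrow0$, the left-hand side tends to $\P(X_{t\wedge\tau}=0)=\P(\tau\le t)$. Since $x\le(z+\sqrt s)(1+|x-z|/\sqrt s)$, the bound \eqref{k} gives $|k_s(x,z)|\le C/(x\sqrt s)$ for all $z\ge0$ and $s\le T$. Moreover $k_s(x,\cdot)$ is continuous at $0$ and $\int_0^\infty we^{-w}dw=1$. By dominated convergence,
\[
\P(\tau\le t)=\int_0^tk_s(x,0)\,ds=\int_0^tp^K_s(x)\,ds .
\]
Splitting the expectation in \eqref{law} according to $\{\tau\le T\}$ and $\{\tau>T\}$ completes the proof.
\end{proof}

\subsection{Applications}
The atoms of the two marginal laws are
\[
F_t(x):=\P(X_{\tau\wedge t}=0)=\int_0^tp^K_s(x)\,ds,\qquad \P(\tau\wedge t=t)=1-F_t(x)=\int_0^\infty p^D_t(x,z)\,dz .
\]

\begin{corol}\label{survival}
For $x>0$ and $t\le T$, both integrals may be differentiated in $x$ under the integral sign, and $|\partial_xF_t(x)|\le C\,g(ct,x)$. In particular $|\partial_xF_t(x)|\le C\,t^{-1/2}g(ct,x)$.
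\end{corol}

\begin{proof}
Theorem \ref{main}(ii) justifies the differentiation. The second integral gives $|\partial_xF_t(x)|\le Ct^{-1/2}$, which suffices when $x\le\sqrt t$. When $x>\sqrt t$, use the first integral and
\[
\int_0^t\frac{g(cs,x)}{s}\,ds=\frac2x\int_x^\infty g(ct,w)\,dw\le\frac1x\,e^{-x^2/(2ct)}\le C\,g(ct,x).\qedhere
\]
\end{proof}

\begin{remark}
For $n\ge1$, \eqref{kn} and \eqref{Grho} bound $\int_0^T|p^{K,n}_t(x)|\,dt+\int_0^\infty|p^{D,n}_T(x,z)|\,dz$ by $C^{n+1}/\Gamma(1+n\eta/2)$. So \eqref{law} may be expanded term by term, and the resulting series converges absolutely and uniformly in $(u,x)$. This is the semigroup expansion of \cite[Theorem 4.1]{FKL}, here for all bounded Borel $h$.
\end{remark}

\section{Forward parametrix expansion}

\subsection*{Assumption (H1)}
\begin{itemize}
\item[(i)] $0<\underline a\le a\le\overline a$.
\item[(ii)] $b$ is $\mathcal C^1$, $a$ is $\mathcal C^2$, and $b$, $b'$, $a'$, $a''$ are bounded.
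\end{itemize}

This implies \textbf{(H2)} with $\eta=1$. Theorem \ref{main} already provides the densities, their continuity, their boundary values and their Gaussian bounds. To obtain \cite[Theorem 3.2]{FKL}, it remains to show that the forward series converge to the same functions.

\subsection{An identity between the two proxies}
Let $\cL^*\varphi=\frac12(a\varphi)''-(b\varphi)'$. The forward series are built from $\tilde q_t(x,z)=\bar q^x_t(x,z)$, $\tilde f_t(x)=f^x_t(x)$ and
\begin{align*}
\bar S_t(x,z)&=(\cL^*_z-\partial_t)\tilde q_t(x,z)=\tfrac12\big(a(z)-a(x)\big)\partial_z^2\tilde q+(a'-b)(z)\,\partial_z\tilde q+\big(\tfrac12a''-b'\big)(z)\,\tilde q ,\\
\bar K_t(x)&=\frac{a(0)-a(x)}{a(x)}\,\tilde f_t(x).
\end{align*}
We normalize as before, setting $\tilde k_t(x,z)=\frac{a(z)}{a(x)}\bar k^x_t(x,z)$. By \eqref{proxy},
\begin{equation}\label{ktilde}
\tilde q=\tilde k\rho,\qquad\tilde k_t(x,0)=\tilde f_t(x)+\bar K_t(x).
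\end{equation}

For $t\le T$, each of $q$, $\tilde q$, $\hat S$, $\bar S$, $\tilde k$, $\tilde f$, $\bar K$ is bounded in absolute value by $Ct^{-1/2}g(ct,x-z)$, with $z=0$ for the last two. This follows from Lemma \ref{gauss}, \eqref{Grho} and \eqref{H}. For $\bar S$ we also use the symmetry $\bar q^y_t(x,z)=\bar q^y_t(z,x)$ and the bound $|a(z)-a(x)|\le C|x-z|$. By \eqref{beta}, a convolution of $n\geq1$ of these kernels, with $\tilde f$ or $\bar K$ only in last position, converges absolutely and is bounded by
\begin{equation}\label{conv}
\frac{C^n\,t^{n/2-1}}{\Gamma(n/2)}\,g(ct,x-z).
\end{equation}

The next lemma is the usual Green's identity argument for adjoint equations \cite[Chapter 1]{Fri}, applied to the two explicit proxies.

\begin{lem}\label{green}
Under \textbf{(H1)}, we have $\tilde q-\tilde q*\hat S=q-\bar S*q$.
\end{lem}

\begin{proof}
All terms vanish if $x=0$ or $z=0$. For $x,z>0$ and $0<s<t$, let
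\[
\phi(s)=\int_0^\infty\tilde q_s(x,y)\,q_{t-s}(y,z)\,dy .
\]
The functions $\tilde q_r(x,\cdot)$ and $q_r(\cdot,z)$ are the densities of killed Brownian motions started at $x$ and at $z$. Hence $\phi(0+)=q_t(x,z)$ and $\phi(t-)=\tilde q_t(x,z)$. Both factors vanish at $y=0$ and, with their derivatives, decay rapidly at infinity. Integration by parts therefore gives $\int(\cL^*_y\tilde q_s)\,q_{t-s}\,dy=\int\tilde q_s\,\cL_yq_{t-s}\,dy$, with no boundary term. It follows that
\[
\phi'(s)=\int_0^\infty\big[(\cL^*_y\tilde q_s-\bar S_s)\,q_{t-s}-\tilde q_s\,(\cL_yq_{t-s}-\hat S_{t-s})\big]dy=\int_0^\infty\big[\tilde q_s\,\hat S_{t-s}-\bar S_s\,q_{t-s}\big]dy .
\]
Integrate over $s\in(0,t)$.
\end{proof}

\subsection{Expansion of the transition density}

\begin{theorem}\label{forward}
Under \textbf{(H1)}, the densities of Theorem \ref{main} satisfy
\[
p^D=\sum_{n\ge0}\bar S^{*n}*\tilde q,\qquad p^K=\tilde f+\sum_{n\ge1}\big(\bar S^{*n}*\tilde f+\bar S^{*(n-1)}*\bar K\big).
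\]
Both series converge absolutely and uniformly on $[t_0,T]\times[0,\infty)^2$ for every $t_0\in(0,T]$.
\end{theorem}

\begin{proof}
The convergence follows from \eqref{conv}. Convolve the identity of Lemma \ref{green} with $\bar S^{*n}$ on the left and with $\hat S^{*m}$ on the right, and sum over $n,m\ge0$. The double series converge absolutely by \eqref{conv}. The left-hand side telescopes in $m$ and the right-hand side in $n$, which leaves
\[
\sum_{n\ge0}\bar S^{*n}*\tilde q=\sum_{m\ge0}q*\hat S^{*m}=p^D .
\]
Dividing by $\rho(z)$ gives $k=\sum_n\bar S^{*n}*\tilde k$ for $z>0$. By \eqref{conv}, this series converges uniformly in $z\ge0$. Its terms are continuous in $z$, by dominated convergence in space and then in time, as in Proposition \ref{series}. The equality therefore extends to $z=0$, where by \eqref{idea} and \eqref{ktilde} it is the formula for $p^K$.
\end{proof}

\section{Appendix}

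\subsection{Proof of Lemma \ref{gauss}}
The derivative $\partial_w^ig(v,w)$ is $v^{-(i+1)/2}e^{-w^2/(2v)}$ times a polynomial in $w/\sqrt v$. Hence, for $0\le i\le3$,
\begin{equation}\label{dg}
|\partial_w^ig(a(y)t,w)|\le C\,t^{-(i+1)/2}e^{-w^2/(4\overline at)} .
\end{equation}
We claim that
\[
|\partial_x^j\bar k^y_t(x,z)|\le\frac{C\,t^{-(j+1)/2}}{\max(z,\sqrt t)}\,e^{-(x-z)^2/(8\overline at)} .
\]
If $z\ge\sqrt t$, write $\bar k^y=\frac{a(y)}{2z}\bar q^y$ and apply \eqref{dg} with $i=j$ to the two terms of $\bar q^y$, noting that $x+z\ge|x-z|$. If $z<\sqrt t$, differentiate \eqref{mean} and apply \eqref{dg} with $i=j+1$. In this case each point $w=x+\theta z$ is within $2\sqrt t$ of $x-z$, so that $w^2\ge\frac12(x-z)^2-4t$. This proves the claim.

The lemma follows, because $z+\sqrt t\le2\max(z,\sqrt t)$, $c=8\overline a$, and $(2+r)^2e^{-r^2/(16\overline a)}$ is bounded for $r\ge0$. \qed

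\begin{thebibliography}{FKHL16}

\bibitem[BKH15]{BK}
V.~Bally and A.~Kohatsu-Higa.
A probabilistic interpretation of the parametrix method.
\emph{Ann. Appl. Probab.}, 25(6):3095--3138, 2015.

\bibitem[BP09]{BP}
R.~F. Bass and E.~Perkins.
A new technique for proving uniqueness for martingale problems.
\emph{Ast\'erisque}, 327:47--53, 2009.

\bibitem[CKP12]{CKP}
S.~Cho, P.~Kim, and H.~Park.
Two-sided estimates on Dirichlet heat kernels for time-dependent parabolic operators with singular drifts in $C^{1,\alpha}$-domains.
\emph{J. Differential Equations}, 252:1101--1145, 2012.

\bibitem[DB08]{DB}
A.~N. Downes and K.~Borovkov.
First passage densities and boundary crossing probabilities for diffusion processes.
\emph{Methodol. Comput. Appl. Probab.}, 10(4):621--644, 2008.

\bibitem[DKS26]{DKS}
J.~Detemple, Y.~Kitapbayev, and D.~Shabalin.
On the first hitting time problems for diffusion processes: local time-space approach.
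Preprint, arXiv:2608.13732, 2026.

\bibitem[FKHL16]{FKL}
N.~Frikha, A.~Kohatsu-Higa, and L.~Li.
On the first hitting times for one-dimensional elliptic diffusions.
Preprint, arXiv:1609.09327, 2016.

\bibitem[FL20]{FL20}
N.~Frikha and L.~Li.
Weak uniqueness and density estimates for SDEs with coefficients depending on some path-functionals.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020. arXiv:1707.01295.

\bibitem[FL21]{FL21}
N.~Frikha and L.~Li.
Parametrix method for the first hitting time of an elliptic diffusion with irregular coefficients.
\emph{Stochastics}, 93, 2021.

\bibitem[Fri64]{Fri}
A.~Friedman.
\emph{Partial Differential Equations of Parabolic Type}.
Prentice-Hall, 1964.

\bibitem[IM74]{IM}
K.~It\^o and H.~P. McKean.
\emph{Diffusion Processes and their Sample Paths}.
Springer, 1974.

\bibitem[KS06]{KS}
P.~Kim and R.~Song.
Two-sided estimates on the density of Brownian motion with singular drift.
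\emph{Illinois J. Math.}, 50:635--688, 2006.

\bibitem[Pau87]{Pau}
E.~J. Pauwels.
Smooth first-passage densities for one-dimensional diffusions.
\emph{J. Appl. Probab.}, 24(2):370--377, 1987.

\bibitem[Ria07]{Ria}
L.~Riahi.
Dirichlet Green functions for parabolic operators with singular lower-order terms.
\emph{J. Inequal. Pure Appl. Math.}, 8(2), Article 36, 2007.

\bibitem[SVY07]{SVY}
P.~Salminen, P.~Vallois, and M.~Yor.
On the excursion theory for linear diffusions.
\emph{Jpn. J. Math.}, 2:97--127, 2007. arXiv:math/0612687.

\end{thebibliography}

\end{document}
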